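# Dissipation of cardiac excitation fronts below the minimal excitability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study unsteady solutions of the fast sodium subsystem of cardiac excitation. This system has steady fronts only if the excitability is at least a certain $J_{\min}$, and Biktasheva et al. (2005) conjectured that a front dissipates on entering tissue of lower excitability. We prove this for their piecewise linear model when the prefront voltage is sufficiently close to the inactivation threshold. The front may have any monotone initial shape, and the excitability may vary in space and time. For every prefront voltage and in every dimension, we give an explicit excitability below which all solutions dissipate. Its ratio to $J_{\min}$ tends to one as the prefront voltage approaches the inactivation threshold. We also prove that dissipation is irreversible once the sodium current has been small for an explicit time.

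**Keywords:** front dissipation, propagation block, gradient estimates

## 1. Introduction

This work is prompted by a gap in the theory of cardiac conduction block. A cardiac front fails by losing its steepness. The voltage then rises so slowly that the sodium channels inactivate before they open, and only diffusion remains. Biktashev (2002) described this *dissipation* by a two-variable model, which Biktasheva et al. (2005) obtained as a caricature of the fast subsystem of a detailed atrial model. Its steady fronts exist only above a minimal excitability. Supported by simulations, the latter authors conjectured that the same minimum governs unsteady propagation. They also observed that a dissipated front does not recover.

The available analysis concerns steady fronts and their neighbourhoods. Hinch (2004) studied their stability. Simitev & Biktashev (2006, 2011) found the minimal excitability in refined models. Idris & Biktashev (2007) and Bezekci et al. (2015) used the slow front to describe ignition. However, the absence of steady fronts does not exclude pulsating or irregular ones, and we know of no earlier proof of dissipation for general initial data.

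Two methods settle such questions elsewhere. Comparison arguments give block in bistable and FitzHugh–Nagumo media (Lewis & Keener 2000; Courdurier & Paduro 2026). In integrate-and-fire networks one can derive an evolution equation for the firing time (Osan & Ermentrout 2002), which is a scalar ODE for exponential coupling (see Nissel et al. 2026). The sodium subsystem does not preserve order, and its front remembers its whole history.

We use instead a loop of two estimates. A bound on the current limits the steepness of the voltage. Limited steepness forces a delay between inactivation and activation, and this delay bounds the current again. Sections 3 and 4 close the loop in all dimensions, with some loss. Section 5 removes the loss for fronts, by applying the first estimate to the sum of the voltage and its time integral.

## 2. Steady and unsteady fronts

**The model.** Let $E_-<E_h<E_m$ be the prefront voltage and the thresholds of inactivation and activation. Put
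$$v=E-E_-,\qquad a=E_h-E_-,\qquad b=E_m-E_-,\qquad L=\ln(b/a).$$
In units where the diffusion coefficient and the inactivation time equal one, the model on $\mathbb R^n$ is
$$v_t=\Delta v+s,\qquad s=j(x,t)\,\theta(v-b)\,h,\qquad h_t=\theta(a-v)-h. \tag{2.1}$$
Here $\theta$ is the Heaviside function, $s$ is the sodium current, $0\le h\le1$, and the excitability satisfies $0\le j\le J$.

**Steady fronts.** We recall the solution of Biktashev (2002). For $j\equiv J$ and $\xi=t-x/c$, it is $v=be^{c^2\xi}$ for $\xi\le0$ and $v=b+bc^2(1-e^{-\xi})$ for $\xi\ge0$. The rise from $a$ to $b$ takes time $L/c^2$, so (2.1) requires $Je^{-L/c^2}=b(1+c^2)$. Such fronts exist precisely when
$$J\ge J_{\min}:=b\min_{c>0}\,(1+c^2)e^{L/c^2}. \tag{2.2}$$
Dropping the 1, and taking $c^2=L$, respectively, gives $ebL\le J_{\min}\le eb(L+1)$.

**Unsteady solutions.** Let $G_\sigma=G(\cdot,\sigma)$ be the heat kernel, and let $v_0\ge0$ be bounded and continuous. By a *solution* we mean a pair $(v,s)$ with
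$$v(t)=G_t*v_0+\int_0^tG_\sigma*s(t-\sigma)\,d\sigma \tag{2.3}$$
that has the following properties almost everywhere.

* **(A)** $0\le s\le J$, and $s=0$ where $v<b$.
* **(B)** For each $\tau>0$, $s(x,t)\le Je^{-\tau}$ if $v(x,\cdot)>a$ on $[t-\tau,t]$.

This covers (2.1) with any values $\theta(0)\in[0,1]$, so uniqueness is not needed. It also covers voltage-dependent excitability in $[0,J]$ and voltage-dependent inactivation time at most one. For $t>0$, both $v$ and $\nabla v$ are continuous. In $\{v<b\}$, $v$ is *caloric*, i.e. it solves the heat equation. All norms are supremum norms in $x$ unless stated otherwise.

A solution *dissipates* if $v$ is bounded and, for some $C,\kappa>0$,
$$\|s(t)\|\le Ce^{-\kappa t},\qquad \|\nabla v(t)\|\le Ct^{-1/2}.$$
It is a *front* if $n=1$ and $\min(v_0,b)$ is nonincreasing.

For a front, $\min(v(\cdot,t),b)$ stays nonincreasing, by the usual Sturm argument. Indeed, for $\lambda<b$ the function $v-\lambda$ solves a linear heat equation with the bounded coefficient $s/(v-\lambda)$. By the maximum principle, each point where it is nonzero is joined to $t=0$, through earlier times, by a path of constant sign. If $v(x_1,t)<\lambda<v(x_2,t)$ with $x_1<x_2$, the two paths would cross.

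**Results.**

**Theorem 1 (exact threshold).** *There is an absolute constant $L_0$ such that, for $L\ge L_0$, every front dissipates if and only if $J<J_{\min}$. In (2.1), dissipation holds even if $j\le J<J_{\min}$ is assumed only for $x\ge0$, with $j$ merely bounded for $x<0$.*

Define
$$\ell_n(L)=\int_0^L\frac{R\,dR}{n+\max(n,R)}=\begin{cases}L^2/(4n),&L\le n,\\[2pt] L-\frac{3n}4-n\ln\frac{L+n}{2n},&L\ge n.\end{cases}$$

**Theorem 2 (explicit threshold).** *For every $L>0$ and $n\ge1$, all solutions dissipate if $J<eb\,\ell_n(L)$. All fronts also dissipate if $J<eb(L-\ln2)$.*

Both bounds are asymptotic to $J_{\min}$ as $L\to\infty$. For fronts, the true threshold is within $eb(1+\ln2)$ of $J_{\min}$ for every $L$.

**Theorem 3 (no recovery).** *Let $J$ be arbitrary and $\ell_*=\ell_n\big(\ln\frac{2b}{a+b}\big)$. Choose $\mu>0$ so small that*
$$\mu^2\le\ell_*,\qquad Je^{-\ell_*/\mu^2}\le b\mu^2/4, \tag{2.4}$$
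*and put $T_\mu=\mu^{-2}\big[\ell_*+8\ln\big(1+12J/(b\mu^2)\big)\big]$. Suppose $s\le b\mu^2$ on $\mathbb R^n\times[t_0-T_\mu,t_0]$, where $t_0-T_\mu\ge\big(4\|v_0\|/(b\mu)\big)^2$. Then the solution dissipates.*

So a sufficiently long suppression of the current is final, however high the excitability is afterwards.

## 3. Steepness and inactivation

**Current bounds steepness.** For a unit vector $\nu$ and $r=\nu\cdot x$,
$$-2\partial_\nu G-\mu G=(r/\sigma-\mu)G.$$
Let $k_\mu(\sigma)$ be the spatial integral of the positive part of this kernel. Substituting $r=\rho\sigma$ and integrating first in $\sigma$ gives
$$\int_0^\infty k_\mu\,d\sigma=\int_\mu^\infty\frac{2(\rho-\mu)}{\rho^3}\,d\rho=\frac1\mu,\qquad \int_T^\infty k_\mu\,d\sigma\le\frac3\mu e^{-\mu^2T/8}. \tag{3.1}$$
For the tail we used $e^{-\rho^2\sigma/4}\le e^{-\mu^2T/8}e^{-\rho^2\sigma/8}$. Since $s,v_0\ge0$, formula (2.3) yields, for every $\mu>0$,
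$$2|\nabla v|\le\mu v+\int_0^t\|s(t-\sigma)\|\,k_\mu(\sigma)\,d\sigma+\frac{\|v_0\|}{\sqrt t}. \tag{3.2}$$
This is a parabolic relative of Glaeser's (1963) inequality for nonnegative functions. Other sharp gradient bounds have been extracted from the heat kernel by Kresin & Maz'ya (2018).

We call $\int_0^\infty G_\sigma*s(t-\sigma)\,d\sigma$ the *potential* of $s$. In one dimension, $\int_0^\infty G(z+\sigma,\sigma)\,d\sigma=\min(1,e^{-z})$. Hence the potential of the indicator of $\{x<t\}$ is $\Pi(x-t)$, where
$$\Pi(z)=e^{-z}\quad(z\ge0),\qquad \Pi(z)=1-z\quad(z\le0). \tag{3.3}$$

**Limits at large times.** An *entire solution* is a pair $(v,s)$, defined for all $t\in\mathbb R$, that satisfies $v\ge0$, (A), $|\nabla v|^2\le Jv$, and (2.3) from every starting time.

Optimizing $\mu$ in (3.2) gives $|\nabla v|\le\sqrt{Jv}+\|v_0\|/\sqrt t$. Thus $\sqrt{1+v}$ is uniformly Lipschitz in $x$ for $t\ge1$. With (2.3), this turns a bound at one point into local bounds, both forwards and backwards in time.

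Now let $t_k\to\infty$ with $v(x_k,t_k)$ bounded. By interior estimates, a subsequence of $v(x_k+\cdot,t_k+\cdot)$ converges locally uniformly, with its gradients, to an entire solution. The currents converge weak-$*$. Properties (A) and (B) survive because they are bounds imposed on open sets, and so does monotonicity of $\min(v,b)$. The same compactness holds for entire solutions that are uniformly bounded at one point.

**Lemma 1.** *An entire solution with $s\le q$ equals the potential of $s$ plus a constant $\beta\ge0$. Moreover,*
$$|\nabla v|^2\le q(v-\beta),\qquad |\nabla v|\le\sqrt{q/b}\;v.$$

*Proof.* As $\sigma\to\infty$, $G_\sigma*v(t-\sigma)$ decreases to a function $H\ge0$ with $H(t)=G_\sigma*H(t-\sigma)$. For $f\ge0$ not identically zero, $\ln(G_\sigma*f)+|x|^2/(4\sigma)$ is convex. So either $H=0$ or $\ln H$ is convex in $x$. Since $H\le v$ grows at most quadratically, it is constant in $x$, and hence in $t$. This proves the representation. By (3.1), $2|\nabla v|\le\mu(v-\beta)+q/\mu$ for all $\mu$, which is the first inequality.

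Let $c=\sqrt{q/b}$ and $u=cv+\partial_\nu v$. Then $u\ge0$ where $v\ge b$, while $u$ is bounded and caloric where $v<b$. Suppose $\inf u=-\eta<0$. After passing to a limit of translates, the infimum is attained, necessarily where $v<b$. By the strong maximum principle, $\partial_\nu v=-cv-\eta$ along the ray from that point in direction $\nu$, as long as $v<b$. So $v$ decreases along the whole ray and becomes negative, a contradiction. ∎

**Steepness bounds the delay.**

**Lemma 2.** *Let $\eta>0$, and suppose $|\nabla v|\le c(v+\eta)$ for $t_1\le t\le t_2$. If $v(x_0,t_1)\le a$ and $v(x_0,t_2)\ge b$, then*
$$c^2(t_2-t_1)\ge\ell_n(L_\eta),\qquad L_\eta=\ln\frac{b+\eta}{a+\eta}.$$
*If $n=1$ and $\min(v,b)$ is nonincreasing in $x$, then also $c^2(t_2-t_1)\ge L_\eta-\ln2$.*

*Proof.* Take $x_0=0$ and $t_1=0$. Fix $c'>c$ and rescale so that $c'=1$. The function $f=\ln\frac{v+\eta}{b+\eta}$ has $|\nabla f|<1$, and $f_t=\Delta f+|\nabla f|^2$ where $f<0$. On the shrinking ball $|x|\le R(t)$, consider
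$$F=\frac{|x|^2-R^2}{2R},\qquad \dot R=-\frac{n+\max(n,R)}R,\qquad R(0)=L_\eta.$$
Initially $f<F$, because $F\ge|x|-R$ with equality only on the boundary. With $y=|x|^2/R^2$,
$$F_t=\frac{n+\max(n,R)}{2R}(1+y)\ge\frac nR+y=\Delta F+|\nabla F|^2,$$
as one checks at $y=0$ and $y=1$.

A first contact of $f$ with $F$ cannot be interior, by the strong maximum principle. On the boundary it would require $|\nabla f|\ge1$. So $f(0,t)<0$ until $R$ vanishes, which takes time $\ell_n(L_\eta)$. Now let $c'\downarrow c$.

In the monotone case, $w=v+\eta$ is bounded and caloric in $x>0$ until $v(0,t)$ first reaches $b$. It starts at or below $a+\eta$ and satisfies $-w_x\le cw$ at $x=0$. It is therefore at most the solution of the corresponding Robin problem,
$$(a+\eta)\Big[\operatorname{erf}\frac x{2\sqrt t}+e^{c^2t-cx}\operatorname{erfc}\Big(\frac x{2\sqrt t}-c\sqrt t\Big)\Big].$$
At $x=0$ this is at most $2(a+\eta)e^{c^2t}$. ∎

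## 4. Application to dissipation in any dimension

**No recovery: proof of Theorem 3.** Let $t^*\ge t_0$ be maximal such that $s\le b\mu^2$ on $[t_0-T_\mu,t^*)$. For $t_0-\ell_*/\mu^2\le t\le t^*$, formulae (3.1) and (3.2) give
$$2|\nabla v|\le\mu v+b\mu+\tfrac14b\mu+\tfrac14b\mu.$$
If $t^*$ is finite, then at time $t^*+\delta$ the right side needs only the extra term $J\int_0^\delta k_\mu$. So $|\nabla v|\le\mu(v+b)$ holds slightly beyond $t^*$.

Apply Lemma 2 with $\eta=b$, and then (A) and (B). From $t_0$ to slightly beyond $t^*$, we obtain
$$s\le Je^{-\ell_*/\mu^2}\le b(\mu/2)^2.$$
Hence $t^*=\infty$, and this bound holds for all $t\ge t_0$.

Conditions (2.4) persist when $\mu$ decreases. We may thus repeat the argument with $\mu_k=2^{-k}\mu$ and
$$t_k=\max\big\{t_{k-1},(4\|v_0\|/(b\mu_k))^2\big\}+T_{\mu_k}=O(k4^k).$$
This gives $s\le J\exp(-4^k\ell_*/\mu^2)$ for $t\ge t_k$, so $\|s(t)\|$ decays faster than every power. By (2.3), $v$ is bounded and $\|\nabla v(t)\|\le C/\sqrt t$. Lemma 2 on $[t/2,t]$, with $\eta=b$, now gives a delay proportional to $t$. Property (B) then gives exponential decay of $s$. ∎

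**The explicit threshold: proof of Theorem 2.** Let $\ell>0$ denote $\ell_n(L)$ or, for a front, $L-\ln2$. Let $q$ be the essential upper limit of $\|s(t)\|$ as $t\to\infty$, and suppose $q>0$.

By Lemma 1, every limit at large times satisfies $|\nabla v|\le\sqrt{q/b}\,v$. By Lemma 2 with $\eta\downarrow0$, it needs time at least $b\ell/q$ to rise from $a$ to $b$.

Fix $\tau<b\ell/q$. For all large $t$, the inequality $v(x,t)\ge b$ then implies $v(x,\cdot)>a$ on $[t-\tau,t]$. Otherwise a limit centred at the offending points would rise too quickly. So (A) and (B) give $q\le Je^{-b\ell/q}$, whence
$$J\ge qe^{b\ell/q}\ge eb\ell.$$
Thus $J<eb\ell$ forces $q=0$, and Theorem 3 applies. ∎

## 5. The exact threshold

The last argument bounds the current by its peak value. It therefore finds $bc^2$ where (2.2) has $b(1+c^2)$. We now recover the missing term and prove Theorem 1.

For $J\ge J_{\min}$ the steady front does not dissipate. Suppose that $J<J_{\min}$ and that some front does not dissipate. Throughout, $L$ exceeds a sufficiently large absolute constant. In particular, $a<b/2$ and $J_{\min}\le3bL$. Put $T=L^{1/3}$.

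**An entire front.** An *upstroke* at $x$ is a pair of times $t'<t$ with $v(x,t')\le a$ and $v(x,t)\ge b$.

The value $\mu=L^{-1/8}$ satisfies (2.4), $T_\mu\le T$ and $Je^{-T}<b\mu^2$. By Theorem 3, $s>b\mu^2$ on a set of positive measure in every late time interval of length $T$. By (A) and (B), every late interval of length $2T$ contains an upstroke.

Centre translates at such upstrokes and pass to an entire solution, again called $v$. It has an upstroke at $x=0$.

The limits of $\min(v,b)$ as $x\to\pm\infty$ do not depend on time. Indeed, if one of them is below $b$ at some time, take a limit of spatial translates. This limit is caloric and independent of $x$ whenever it is below $b$, so it is constant. Thus the limit of $\min(v,b)$ is always $b$ at $-\infty$ and at most $a$ at $+\infty$.

By monotonicity, upstrokes of the translates in a fixed time interval cannot escape to $x=\pm\infty$. Therefore *every closed interval of length $2T$ contains an upstroke of $v$*.

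The constant $\beta$ of Lemma 1 is at most $a$. If it equalled $a$, then $s=0$ and $v\equiv a$ before the start of an upstroke, leaving no earlier ones. So $\beta<a$, and we subtract it from $v$, $a$ and $b$. This does not decrease $L$ or $T$. Nor does it decrease $J_{\min}$, because
$$(1+c^2)(b-\beta)^{1+1/c^2}(a-\beta)^{-1/c^2}$$
is nondecreasing in $\beta$ when $1+c^2\le e^L$, and exceeds $e^Lb/2>3bL$ otherwise.

We may thus assume that $v$ is the potential of $s$. By Lemma 1,
$$|v_x|\le c_1v,\qquad c_1=\sqrt{3L}. \tag{5.1}$$

**The leading edge.** Define
$$X(t)=\sup\{x:\ v(x,t')\ge b\text{ for some }t'\le t\},\qquad\mathcal D=\{(x,t):x>X(t)\}.$$
If $\lambda\le b$ and $v(x,t)\ge\lambda$, then monotonicity and (2.3) give
$$v(x+y,t+\sigma)\ge\frac\lambda2\operatorname{erfc}\frac y{2\sqrt\sigma}. \tag{5.2}$$
Hence $v(x,t)\ge b/2>a$ for $x\le X(t)$, and $X$ is finite.

It is also continuous. The sources before time $t$ lie to the left of $X(t-)$. So $v(\cdot,t)$ decreases strictly on $[X(t-),\infty)$, starting from a value at most $b$. Continuity of $v$ and monotonicity then give $X(t+)=X(t-)$.

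For $k\ge0$, choose an upstroke, at $x_k$, in the interval $[t-(3k+2)T,\,t-3kT]$. Consecutive intervals are separated by $T$, and $\frac12\operatorname{erfc}(\sqrt L/2)>e^{-L}$. So (5.2) implies $x_k-x_{k+1}\ge\sqrt{LT}\ge3T$. Since $X(t)\ge x_0$ and $X(t-(3k+2)T)<x_k$, we obtain
$$X(t)-X(t-\sigma)\ge\sigma-5T\qquad(\sigma\ge0). \tag{5.3}$$
Comparison with (3.3) now gives
$$v(x,t)\le Je^{5T-(x-X(t))}. \tag{5.4}$$

Let $t_b(x)$ be the first time at which $X=x$. Then $v(x,t_b)=b$. Let $t_a(x)<t_b(x)$ be the last time at which $v(x,\cdot)=a$. By (A) and (B), $s(x,\cdot)$ vanishes before $t_b$, and afterwards
$$s(x,t)\le q(x)e^{-(t-t_b)},\qquad q(x)=Je^{-(t_b-t_a)}. \tag{5.5}$$

**Caloric functions ahead of the edge.** Let $\phi\ge0$ be caloric in $\mathcal D$, continuous up to the boundary, and $O(e^{-(x-X(t))})$. Writing $d=x-X(t)>0$, we claim that
$$\phi(x+y,t)\le(1+y/d)\,\phi(x,t)\qquad(y\ge0), \tag{5.6}$$
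$$\phi_t(x,t)\ge\tfrac18\phi(x,t)\qquad\text{if }d\ge5T+12. \tag{5.7}$$

Take $(\gamma,\xi)=(0,X(t))$ or $(1,X(t)+5T)$. By monotonicity of $X$ and (5.3), the region $\{(x',t-\sigma):x'>\xi-\gamma\sigma,\ \sigma\ge0\}$ lies in $\mathcal D$. The Poisson formula there is
$$\phi(\xi+y,t)=\int_0^\infty P\,\phi(\xi-\gamma\sigma,t-\sigma)\,d\sigma,\qquad P=\frac{y\,e^{-(y+\gamma\sigma)^2/(4\sigma)}}{2\sqrt\pi\,\sigma^{3/2}}.$$
No term comes from $t=-\infty$, since the spatial $L^1$ norm of $\phi$ is bounded.

For $\gamma=0$, $P/y$ decreases in $y$, which gives (5.6). For $\gamma=1$, put $\rho=(y+\sigma)/(2\sigma)\ge\frac12$. For $y\ge12$,
$$\frac{P_{yy}}P=\rho^2-\frac{2\rho}y-\frac1{2\sigma}\ge\rho\Big(\rho-\frac3y\Big)\ge\frac18.$$
As $\phi_t=\phi_{xx}$, this gives (5.7).

**The integrated voltage.** Set
$$W(x,t)=\int_{-\infty}^tv(x,t')\,dt',\qquad Y=v+W.$$
By (5.1), (5.3) and (5.4), the functions $v$, $W$ and their $x$-derivatives are caloric in $\mathcal D$, continuous up to the boundary, and $O(e^{-(x-X(t))})$. On $\overline{\mathcal D}$,
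$$W\le\int_0^\infty\min(b,Je^{10T-\sigma})\,d\sigma\le11bT. \tag{5.8}$$

The function $Y$ is the potential of $S=s+\int_{-\infty}^ts\,dt'$. By (5.5),
$$0\le S(x,t)\le q(x). \tag{5.9}$$
So adding $W$ enlarges the voltage without enlarging the bound on its source. This is how the decay of $h$ enters.

For $L^{1/4}\le c\le c_1$, consider the statement
$$cY+Y_x\ge0\quad\text{in }\mathcal D. \tag{H$_c$}$$
It holds for $c=c_1$ by (5.1). We assume $(\mathrm H_c)$, draw two consequences, and then lower $c$.

**First consequence: the value at activation.** We show that
$$\Omega:=c^2W-v\ge0\quad\text{in }\overline{\mathcal D}. \tag{5.10}$$
Let $V=cW+W_x$. Then $V+V_t=cY+Y_x\ge0$, so in $\mathcal D$
$$V\ge0,\qquad V(x,t-\sigma)\le e^\sigma V(x,t).$$
Since $W_{xx}=v$ there, we have $\Omega=cV-V_x$. Fix $(x,t)\in\mathcal D$.

If $x-X(t-1)\le1$, then (5.2) with $\lambda=b/2$ gives
$$W(x,t)\ge\frac b4\int_0^1\operatorname{erfc}\frac1{2\sqrt\sigma}\,d\sigma\ge\frac b{c^2}\ge\frac{v(x,t)}{c^2}.$$

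Otherwise (5.6) gives $V(x+y,t-1)\le e(1+y)V(x,t)$. Let $Z$ solve the heat equation for $y>0$, $-1<t'\le0$, with $Z(0,t')=e^{-t'}$ and $Z(y,-1)=e(1+y)$. By comparison,
$$V(x+y,t+t')\le V(x,t)\,Z(y,t'),$$
with equality at $y=t'=0$. Hence $V_x\le Z_y(0,0)V\le cV$, because $Z_y(0,0)$ is an absolute constant.

This proves (5.10). In particular,
$$Y(x,t_b(x))\ge\Theta:=b(1+c^{-2}). \tag{5.11}$$

**Second consequence: the sharp delay.** We show that
$$t_b(x)-t_a(x)\ge L/c^2\quad\text{for all }x. \tag{5.12}$$
Fix $x$ and put $t_a=0$. Let $t_1<t_b$ be the first positive time at which $v(x,\cdot)=be^{-L/2}$. By (5.1), $v(x,t)\ge\frac b2e^{-c_1d}$. So on $[0,t_1]$,
$$d\ge\frac{L/2-\ln2}{\sqrt{3L}}\ge5T+12.$$
On this interval (5.7) gives $c^2v-v_t=\Omega_t\ge\Omega/8\ge0$. Consequently $c^2t_1\ge L/2$ and $\Omega(t)\ge(1+t/8)\Omega(0)$.

Now $(e^{-c^2t}v)_t=-e^{-c^2t}\Omega_t$. Integrating by parts, and using only $\Omega\ge0$ after $t_1$, we get
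$$\begin{aligned}
a-be^{-c^2t_b}&\ge-\Omega(0)+c^2\int_0^{t_1}e^{-c^2t}\,\Omega\,dt\\
&\ge\Omega(0)\Big[-e^{-L/2}+\frac1{8c^2}\int_0^{L/2}ue^{-u}\,du\Big]\ge0,
\end{aligned}$$
since $c^2\le3L$. This is (5.12).

**Improving the steepness bound.** Define $\vartheta\in(\frac12,1)$ by $\vartheta^2=\max(J/J_{\min},\,1-1/L)$. By (5.9), (5.12) and (2.2),
$$S\le Je^{-L/c^2}\le\vartheta^2b(1+c^2)=(\vartheta c)^2\Theta.$$
We claim that $\vartheta cY+Y_x\ge0$ on the edge $x=X(t)$.

Suppose this fails at some point. Make that point the origin, and use $1/(\vartheta c)$ and $1/(\vartheta c)^2$ as units of length and time, keeping the values of $v$, $W$ and $Y$. Let $-\tau\le0$ be the time at which the edge first reached $x=0$. It may have paused there. Now $Y$ is the potential of a source in $[0,\Theta]$, and
$$Y(0,-\tau)\ge\Theta,\qquad -Y_x(0,0)>Y(0,0). \tag{5.13}$$

*Short pauses.* Put $\psi=(r/\sigma-1)G(r,\sigma)$ and $K=G(r,\sigma-\tau)-G(r,\sigma)$, with $G=0$ at negative times. By (5.13),
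$$\Theta<Y(0,-\tau)-2Y(0,0)-2Y_x(0,0)\le\Theta\iint(\psi+K)_+\,dr\,d\sigma. \tag{5.14}$$
Pointwise,
$$(\psi+K)_+\le(\psi+K)\mathbf 1_{r>\sigma}+(|K|-|\psi|)_+.$$
By (3.1) and (3.3), the first term integrates to $1+(e^{-\tau}-1)=e^{-\tau}$. We show that the second integrates to $o(\tau)$.

For $\sigma\le2\tau$, substitute $r=\sqrt\tau\rho$ and $\sigma=\tau u$. The contribution is
$$\tau\int_0^2\!\!\int_{\mathbb R}\Big(|G(\rho,u-1)-G(\rho,u)|-\Big|\frac\rho{u\sqrt\tau}-1\Big|G(\rho,u)\Big)_+d\rho\,du,$$
which is $o(\tau)$ by dominated convergence.

For $\sigma\ge2\tau$, the formula for $G$ gives
$$-\min\Big(1,\frac{\tau r^2}{2\sigma^2}\Big)\le\frac KG\le\frac\tau\sigma.$$
Let $\tau\le\frac14$. Where $|K|>|\psi|$, we find first $0<r<2\sigma$, and then $|K|/G\le\min\big(\frac12,\tau(2+1/\sigma)\big)$. So $r\ge\sigma/2$ and $|r-\sigma|\le\tau(1+2\sigma)$ there. The contribution is at most
$$2\tau^2\int_{2\tau}^\infty(1+2\sigma)^2\sigma^{-3/2}e^{-\sigma/16}\,d\sigma=O(\tau^{3/2}).$$

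Thus the integral in (5.14) is at most one for $0\le\tau\le\tau_0$, where $\tau_0>0$ is absolute. We conclude that $\tau>\tau_0$.

*Long pauses.* Suppose this case occurs along a sequence of examples with $L\to\infty$, normalized by $b=1$. In the new units, $s\le\Theta\to1$. Since $V\ge0$, formulae (5.13) and (5.8) give, at the origin,
$$-v_x>v-(\vartheta^{-1}-1)W\ge v-11T/L.$$
Also $v(0,-\tau)=1$, and $\frac12\le v(0,t)\le1$ on $[-\tau,0]$.

Pass to a limit, with $\tau\to\tau_\infty\in[\tau_0,\infty]$. We obtain an entire solution with $b=1$ and $s\le1$. By Lemma 1, $v+v_x\ge0$ everywhere, and equality holds at the origin.

If $v(0,0)<1$, the strong maximum principle extends this equality leftwards along $t=0$ until $v$ reaches 1. So in every case $v=-v_x=1$ at some point $(x_*,0)$ with $x_*\le0$. At that point
$$1=-2v_x-v=-\beta+\iint\psi(r,\sigma)\,s(x_*-r,-\sigma)\,dr\,d\sigma,$$
with $\beta\ge0$ as in Lemma 1. Since $\iint\psi_+=1$, this forces $\beta=0$ and $s=\mathbf 1_{x<x_*+t}$ for $t<0$.

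By (3.3), $v(0,t)\le e^t$ for $t\le0$. If $\tau_\infty$ is finite, this contradicts $v(0,-\tau_\infty)=1$. If it is infinite, this contradicts $v(0,t)\ge\frac12$ for all $t\le0$. The claim therefore holds for all $L$ above an absolute constant.

**End of the proof.** Return to the original units. The negative part of $\vartheta cY+Y_x$ in $\mathcal D$, extended by zero, is a subsolution of the heat equation with uniformly bounded $L^1$ norm. It is thus at most $C/\sqrt\sigma$ for every $\sigma>0$, and so vanishes. Hence $(\mathrm H_c)$ implies $(\mathrm H_{\vartheta c})$.

Starting from $c_1$, we reach $(\mathrm H_c)$ for some $c\in[L^{1/4},2L^{1/4}]$. By (5.12), $t_b-t_a\ge\sqrt L/4>2T$ everywhere. But any upstroke at $x$ contains the interval $[t_a(x),t_b(x)]$, and there are upstrokes of duration at most $2T$. This contradiction proves the first assertion of Theorem 1.

For the second, let $j\le J$ for $x\ge0$ and $j\le\bar J$ everywhere, with $\bar J\ge J>0$. If $\sup v_0<b$, no current ever flows. Otherwise $\liminf_{t\to\infty}v(0,t)\ge b/2>a$ by (2.3). Then $v>a$ on $x\le0$ after some time $t_2$, and $s\le\bar Je^{-(t-t_2)}$ there. Restarted at time $t_2+\ln(\bar J/J)$, the front satisfies (A) and (B) with the constant $J$, and so dissipates. ∎

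## 6. Conclusion

When the prefront voltage is close enough to the inactivation threshold, the minimal excitability for steady fronts is also the exact threshold for unsteady ones. Below it, no pulsation, irregular motion or modulation of the excitability can sustain a front. This proves the conjecture of Biktasheva et al. (2005) for their caricature model in that regime. Explicit dissipation criteria and irreversibility hold for all prefront voltages and in all dimensions.

The constant $L_0$ comes partly from compactness, and our estimates require it to be very large. For values typical of refractory atrial tissue, $L\approx2$ with the voltages of Simitev & Biktashev (2006), Theorem 2 guarantees dissipation only below a little under half of $J_{\min}$. The exact threshold remains open for moderate $L$, for curved fronts, and for models with a dynamic activation gate.
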